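\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sn}{\sqrt{-1}}
\newcommand{\hess}{\sn\partial\bar\partial}
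\newcommand{\gd}{\gamma d}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[$\Gamma$-dimension and topology]{A Siu--Beauville Theorem for Four-Manifolds\\ and Invariance of the $\Gamma$-Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Siu and Beauville, fibrations of a compact K\"ahler manifold onto curves of genus at least two are detected by its topology. We prove an analogue in complex dimension two, with no linearity or curvature assumption. If a continuous map from a compact K\"ahler manifold to a closed oriented four-manifold with $e>|\sigma|$ is non-zero on $H^4$, then the induced homomorphism of fundamental groups has $\Gamma$-dimension at most two. A compact K\"ahler manifold with the fundamental group of an aspherical surface of general type has $\Gamma$-dimension exactly two.

We also show that, for arbitrary fundamental groups, the property of having $\Gamma$-dimension two is determined by the homotopy type together with a K\"ahler class. In particular, the $\Gamma$-dimension of compact K\"ahler threefolds is a symplectic invariant.

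The proofs combine the Hodge--Riemann relations in $L^2$-cohomology with a Monge--Amp\`ere equation on an infinite covering.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $X$ be a compact K\"ahler manifold and let $H\triangleleft\pi_1(X)$ be a normal subgroup. Campana \cite{Cam94} and Koll\'ar \cite{Kol93} constructed an almost holomorphic fibration of $X$, called the \emph{$\Gamma$-reduction} or \emph{Shafarevich map} of $(X,H)$. Its fiber through a very general point is the largest irreducible subvariety through that point whose normalization has fundamental group with finite image in $\pi_1(X)/H$. The dimension of its base is the \emph{$\Gamma$-dimension} $\gd(X,H)$, written $\gd(X)$ when $H$ is trivial. The fundamental group of $X$ is \emph{big} if $\gd(X)=\dim X$.

Campana and Claudon conjectured that $\gd$ is constant in smooth K\"ahler families \cite[Conjecture 2]{Cla10}. Claudon proved this for surfaces and for threefolds not of general type. Deng, Mese and Wang \cite{DMW24} proved lower semicontinuity for projective families with linear fundamental group. For surfaces, the conjecture holds because $\gd$ is a topological invariant. This leads to a stronger question.

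\begin{question}\label{q:main}
Do homotopy equivalent compact K\"ahler manifolds have the same $\Gamma$-dimension?
\end{question}

The values $\gd=0$ and $\gd=1$ are determined by the fundamental group. In this paper we study the next value, for arbitrary fundamental groups. Linear groups are not representative here, since the Shafarevich conjecture holds for them but fails in general, already for surfaces \cite{OAI26a}.

\subsection{Factorization through surfaces}
The theorem of Siu \cite{Siu87} and Beauville \cite[Appendix]{Cat91} implies the following statement. If $g$ is a continuous map from $X$ to a closed oriented surface of negative Euler characteristic, and $g$ is non-zero on $H^2(\bullet,\bR)$, then $\gd(X,\ker g_*)=1$. For targets of higher dimension, the classical factorization theorems require a negativity condition on the curvature, as in \cite{Siu80,CT89}, or a large supply of classes in $H^1$, as in \cite{Cat91}. In real dimension four, an inequality between the Euler characteristic $e$ and the signature $\sigma$ is enough.

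\begin{thmx}\label{mainA}
Let $M$ be a closed oriented smooth four-manifold with $e(M)>|\sigma(M)|$. Let $X$ be a compact K\"ahler manifold of any dimension, and let $g:X\to M$ be a continuous map such that $g^*:H^4(M,\bR)\to H^4(X,\bR)$ is non-zero. Then
\[\gd(X,\ker g_*)\leq 2.\]
In other words, $X$ has an almost holomorphic fibration onto a variety of dimension at most two whose general fiber has fundamental group with finite image in $\pi_1(M)$.
\end{thmx}

Every complex surface of general type satisfies $e>|\sigma|$, because $e+\sigma=4\chi(\mathcal O)$ and $3(e-\sigma)=5c_2-c_1^2$. The inequality must be strict. Indeed, a real linear surjection $g$ from a simple abelian $n$-fold onto the four-torus has $\gd(X,\ker g_*)=n$.

When $M$ is aspherical, we obtain a criterion involving only the abstract group $\pi_1(X)$.

\begin{thmx}\label{mainB}
Let $M$ be a closed oriented aspherical smooth four-manifold with $e(M)>|\sigma(M)|$, for instance an aspherical surface of general type. Then every compact K\"ahler manifold $X$ with $\pi_1(X)\simeq\pi_1(M)$ satisfies $\gd(X)=2$.
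\end{thmx}

\subsection{$\Gamma$-dimension under homotopy equivalence}
Our result on Question \ref{q:main} is the following.

\begin{thmx}\label{mainC}
Let $g:X'\to X$ be a homotopy equivalence of compact K\"ahler manifolds, with $\gd(X)\leq2$. Assume that either
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{hyp:a} $g^*$ sends some K\"ahler class of $X$ to a K\"ahler class of $X'$, or
\item\label{hyp:b} the universal cover of $X$ admits a $\pi_1(X)$-equivariant proper holomorphic map with connected fibers onto a smooth surface.
\end{enumerate}
Then $\gd(X')=\gd(X)$.
\end{thmx}

Condition \ref{hyp:b} holds, for example, if $X$ has a holomorphic fibration onto a smooth surface whose induced map of fundamental groups has finite kernel. Condition \ref{hyp:a} holds for symplectomorphisms. It also holds for any two fibers of a smooth K\"ahler family over the disk, so Theorem \ref{mainC} strengthens the corresponding cases of the conjecture of Campana and Claudon. Since \ref{hyp:a} is symmetric in $X$ and $X'$, we obtain the following.

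\begin{corx}\label{mainD}
The $\Gamma$-dimension of a compact K\"ahler threefold $(X,\omega)$ depends only on the homotopy type of the pair $(X,\{\omega\})$. In particular, having big fundamental group is a symplectic invariant of compact K\"ahler threefolds.
\end{corx}

\begin{rem}
We do not settle Question \ref{q:main} in general. Our method does not distinguish between two values of $\gd$ that are both at least three. We also do not know how to dispense with both \ref{hyp:a} and \ref{hyp:b} in Theorem \ref{mainC}.
\end{rem}

To prove these theorems, we show that on an infinite covering of $\Gamma$-dimension at least three, the form $\int a\wedge a\wedge\omega^{n-2}$ is negative definite on the second reduced $L^2$-cohomology (Theorem \ref{thm:criterion}). We then use the topological hypotheses to produce a class that violates this.

Negative definiteness amounts to the absence of $L^2$ holomorphic $2$-forms. The model is Gromov's theorem on $L^2$ holomorphic $1$-forms \cite{Gro89}; see also \cite{ABR92,DG05}. Forms with Hilbert coefficients are likewise used to treat non-linear groups in \cite{OAI26b}. Our main tool is Demailly's method of concentrating Monge--Amp\`ere mass \cite{Dem93}, together with an estimate in the spirit of \cite{Pop16}. On an infinite covering, an arbitrarily large mass can be placed in a fixed ball without changing the K\"ahler class.

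\subsection{Notation and Convention}\label{sec:notation}
\begin{enumerate}[label=(\arabic*)]
\item Manifolds are connected, and fibrations have connected general fibers.
\item For $H\triangleleft\pi_1(X)$, we write $X_H\to X$ for the Galois covering with group $\Gamma:=\pi_1(X)/H$. The universal cover is $\widetilde X$. Forms and metrics on $X$ are identified with their lifts, and functions are integrated against $\omega^n$, where $n=\dim X$.
\item\label{conv:gd} We use the following consequence of the definition of $\gd$. If a subset of positive measure of $X_H$ is covered by irreducible compact analytic subsets of dimension at least $n-p$, then $\gd(X,H)\leq p$. The $\Gamma$-dimension is invariant under finite \'etale covers.
\item $L^2$-cohomology is always reduced. On a complete manifold it is represented by $L^2$ harmonic forms. In the K\"ahler case, these decompose by type and are preserved by the contraction $\Lambda_\omega$, and those of type $(p,0)$ are exactly the $L^2$ holomorphic $p$-forms. The latter are therefore closed (see \cite[\S1]{Gro91}).
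\item For a function $u$ on $X_H$ and $\gamma\in\Gamma$, we set $u_\gamma:=u\circ\gamma^{-1}$. We abbreviate plurisubharmonic to psh.
\end{enumerate}

\section{Plurisubharmonic functions of finite energy}\label{sec:psh}
Throughout this section, $(X,\omega)$ is a compact K\"ahler $n$-fold, and $\Gamma=\pi_1(X)/H$ is infinite and is not virtually $\bZ$ or $\bZ^2$. We fix a relatively compact smooth domain $B\subset X_H$ whose translates cover $X_H$.

\subsection{Some preliminaries on the Dirichlet space}
By Gromov's theorem on polynomial growth, $\Gamma$ has at least cubic growth. Hence $\|f\|_{\ell^6}\leq C\|\nabla f\|_{\ell^2}$ for all finitely supported functions $f$ on $\Gamma$ (see \cite[Chapter VI]{VSC92}). For $v\in C^\infty_c(X_H)$, let $f(\gamma)$ be the mean of $v$ over $\gamma B$. The Poincar\'e inequality on $B$ then gives
\[
\|f\|_{\ell^6}^2+\sum_{\gamma\in\Gamma}\int_{\gamma B}|v-f(\gamma)|^2\leq C\|dv\|_{L^2}^2.
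\]
Let $\sD$ be the completion of $C_c^\infty(X_H,\bR)$ for the norm $\|dv\|_{L^2}$. It contains $W^{1,2}(X_H)$, and has the following properties.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} The space $\sD$ embeds continuously in $W^{1,2}_{\rm loc}(X_H)$.
\item\label{D2} For $v\in\sD$ and $c>0$, the set $\{|v|\geq c\}$ has finite volume.
\item\label{D3} If $v\in\sD$ and $\psi$ is a Lipschitz function with $\psi(0)=0$, then $\psi(v)\in\sD$. Hence the bounded elements of $\sD$ form an algebra.
\item\label{D4} If $v\in\sD$ is non-negative and $w$ is subharmonic with $dw\in L^2$, then $\int\langle dv,dw\rangle\leq0$.
\end{enumerate}
The first two follow from the above inequality. For the last two, take $v_k\in C_c^\infty$ converging to $v$. Then $\psi(v_k)$ converges weakly to $\psi(v)$ in $\sD$. In particular, a non-negative $v$ is a weak limit of non-negative compactly supported Lipschitz functions.

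\subsection{A Monge--Amp\`ere equation on the covering}
Let $1\leq p<n$, and let $\alpha_1,\ldots,\alpha_N$ be $L^2$ holomorphic $p$-forms on $X_H$. Set
\[
T:=(\sn)^{p^2}\sum_{j=1}^N\alpha_j\wedge\overline{\alpha_j}\wedge\omega^{n-p-1}.
\]
This is a smooth, closed and \emph{integrable} $(n-1,n-1)$-form. For every $(1,0)$-covector $\theta$ we have
\begin{equation}\label{eq:T}
T\wedge\sn\,\theta\wedge\bar\theta=c_{n,p}\sum_j|\theta\wedge\alpha_j|^2\,\omega^n
\end{equation}
with $c_{n,p}>0$. In particular, $T$ is semi-positive.

Since $X_H$ has bounded geometry, there are compactly supported cut-off functions $\rho_R\to1$ whose Hessians tend to zero uniformly. Thus, for every bounded function $v$,
\begin{equation}\label{eq:stokes}
\int\rho_R\,T\wedge\hess v=\int v\,T\wedge\hess\rho_R\longrightarrow0\qquad(R\to\infty).
\end{equation}

\begin{lem}\label{lem:basic}
If $u\in\sD$ is negative and psh, then $\partial u\wedge\alpha_j=0$ almost everywhere, for every $j$.
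\end{lem}
\begin{proof}
The function $e^u$ is bounded and psh. By \eqref{eq:stokes}, the positive measure $T\wedge\hess e^u$ vanishes. Since $\hess e^u\geq e^u\sn\,\partial u\wedge\bar\partial u$, the lemma follows from \eqref{eq:T}.
\end{proof}

\begin{proposition}\label{prop:MA}
Assume that at some point of $X_H$ the kernel of $\theta\mapsto(\theta\wedge\alpha_j)_j$ has dimension at most one. Then $\sD$ contains a negative psh function.
\end{proposition}
\begin{proof}
By \eqref{eq:T}, there is a ball $U\Subset X_H$ on which $n-1$ of the eigenvalues of $T$ are bounded below by a positive constant. Apply Hadamard's inequality in a unitary frame that diagonalizes $T$. For every positive $(1,1)$-form $\beta$, we get
\begin{equation}\label{eq:hadamard}
\frac{\beta^n}{\omega^n}\leq C\,(\tr_\omega\beta)\Big(\frac{T\wedge\beta}{\omega^n}\Big)^{n-1}\quad\text{on }U.
\end{equation}

Fix $\chi\in C_c^\infty(X_H)$ with $0\leq\chi\leq1$ and $\chi=1$ on $U$. For $m\geq1$, consider the equation
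\begin{equation}\label{eq:MA}
\omega_m^n=e^{u_m}(1+m\chi)\,\omega^n,\qquad \omega_m:=\omega+m\hess u_m.
\end{equation}
By the theorem of Cheng and Yau on complete K\"ahler manifolds of bounded geometry \cite[Theorem 4.4]{CY80}, it has a smooth solution $u_m$, bounded together with its derivatives, such that $\omega_m$ is a K\"ahler metric uniformly equivalent to $\omega$. These bounds may depend on $m$. The Omori--Yau maximum principle gives $u_m\leq0$.

\begin{claim}\label{claim:energy}
The functions $u_m$ belong to $\sD$ and form a bounded sequence in it.
\end{claim}
\begin{proof}
Set $\Psi:=\sum_{j=0}^{n-1}\omega_m^j\wedge\omega^{n-1-j}$. This form is closed and bounded, and $\Psi\geq\omega^{n-1}$. The operator $Pv:=(\hess v\wedge\Psi)/\omega^n$ is thus symmetric and uniformly elliptic. Equation \eqref{eq:MA} reads
\[
Pu_m-\kappa u_m=\chi e^{u_m},\qquad \kappa:=\frac1m\int_0^1e^{tu_m}dt.
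\]
The function $\kappa$ lies between two positive constants. By the Lax--Milgram theorem, there is $v\in W^{1,2}(X_H)$ with $Pv-\kappa v=\chi e^{u_m}$. By interior elliptic estimates in uniform charts, $v$ is smooth and bounded. Then $u_m-v$ is a bounded function annihilated by $P-\kappa$, so it vanishes by the Omori--Yau principle. Hence $u_m\in W^{1,2}(X_H)$, and we may integrate by parts:
\[
\int\sn\,\partial u_m\wedge\bar\partial u_m\wedge\Psi+\int\kappa u_m^2=\int\chi\,(-u_m)e^{u_m}\leq\int\chi .
\]
Since $\Psi\geq\omega^{n-1}$, the claim follows.
\end{proof}

By Claim \ref{claim:energy} and \ref{D1}, $\int_U|u_m|$ is bounded independently of $m$. Jensen's inequality gives
\[
\int_U\Big(\frac{\omega_m^n}{\omega^n}\Big)^{1/n}\geq m^{1/n}\int_Ue^{u_m/n}\geq c\,m^{1/n}.
\]
On the other hand, \eqref{eq:stokes} shows that $\int T\wedge\omega_m=\int T\wedge\omega$ does not depend on $m$. By \eqref{eq:hadamard} and H\"older's inequality,
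\[
\int_U\Big(\frac{\omega_m^n}{\omega^n}\Big)^{1/n}\leq C\Big(\int_U\tr_\omega\omega_m\Big)^{1/n}\Big(\int T\wedge\omega\Big)^{(n-1)/n}.
\]
Therefore $\int\chi\tr_\omega\omega_m\geq c'm$, with $c'>0$ independent of $m$.

Let $u\in\sD$ be the weak limit of a subsequence of $(u_m)$. Since $u_m\leq0$ and $\hess u_m\geq-\omega/m$, the limit is represented by a non-positive psh function. Dividing the last inequality by $m$ and passing to the limit, we obtain $\int u\tr_\omega(\hess\chi)\geq c'$. So $u\not\equiv0$, and $u<0$ everywhere by the maximum principle.
\end{proof}

\subsection{Translates with dependent differentials}
\begin{proposition}\label{prop:dependent}
Let $u\in\sD$ be negative and psh. If $du\wedge du_\gamma=0$ almost everywhere for every $\gamma\in\Gamma$, then $X_H$ carries a non-zero $L^2$ holomorphic $1$-form.
\end{proposition}
\begin{proof}
Assume that it does not. Then there are no non-zero $L^2$ harmonic $1$-forms, so every closed real $L^2$ $1$-form is the differential of an element of $\sD$.

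Since $u$ is negative and upper semicontinuous, there is $c>0$ with $u\leq-2c$ on $B$. Set $Z_\gamma:=\{u_\gamma\leq-c\}$. By \ref{D2},
\[
\sum_{\gamma\in\Gamma}\vol(B\cap Z_\gamma)\leq C\vol\{u\leq-c\}<\infty .
\]
Choose a finite subset $\Gamma_0\subset\Gamma$ containing the identity such that, if $\gamma_1,\gamma_2,\ldots$ is an enumeration of $\Gamma\setminus\Gamma_0$, then
\begin{equation}\label{eq:tail}
\sum_{j\geq1}\vol(B\cap Z_{\gamma_j})<\vol(B).
\end{equation}
Choose $\delta>0$ with $u<-\delta$ on $\Gamma_0B$, and set $h:=\max(u,-\delta)\in\sD$. Note that $h=-\delta$ on $B$.

Let $\psi:\bR\to[0,1]$ be a smooth function equal to $1$ on $(-\infty,-2c]$ and to $0$ on $[-c,\infty)$. Define
\[
f_j:=\psi(u_{\gamma_j})\prod_{i<j}\big(1-\psi(u_{\gamma_i})\big).
\]
These functions are non-negative, their sum is at most $1$, and $f_j$ vanishes outside $Z_{\gamma_j}$. Every point of $\{u>-\delta\}$ lies in some $\gamma_jB$, where $\psi(u_{\gamma_j})=1$. So $\sum_jf_j=1$ on $\{u>-\delta\}$, and $dh=\sum_jf_j\,dh$ in $L^2$.

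By assumption $d(f_j\,dh)=df_j\wedge dh=0$. Hence $f_j\,dh=dv_j$ for some $v_j\in\sD$, and $h=\sum_jv_j$ in $\sD$.

\begin{claim}
The function $v_j$ vanishes almost everywhere outside $Z_{\gamma_j}$.
\end{claim}
\begin{proof}
Set $v:=\min(|v_j|,1)$ and $w:=\max(u_{\gamma_j}+c,0)$. The function $w$ is bounded and subharmonic, and $w-c\in\sD$. By \ref{D3}, $vw\in\sD$. Since $wf_j=0$, we have $w\,dv=0$, and so $d(vw)=v\,dw$. By \ref{D4},
\[
\int v\,|dw|^2=\int\langle d(vw),dw\rangle\leq0 .
\]
Thus $d(vw)=0$, which means that $vw=0$ in $\sD$. As $w>0$ outside $Z_{\gamma_j}$, the claim follows.
\end{proof}

By the claim and \ref{D1}, $h$ vanishes almost everywhere on $B\setminus\bigcup_jZ_{\gamma_j}$. This set has positive measure by \eqref{eq:tail}, which contradicts $h|_B=-\delta$.
\end{proof}

\section{$\Gamma$-dimension and $L^2$-cohomology in degree two}\label{sec:L2}
In this section, $(X,\omega)$ is a compact K\"ahler $n$-fold and $\Gamma=\pi_1(X)/H$ is any infinite quotient.

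\subsection{Compact leaves}
Let $1\leq p<n$, and assume that the Hilbert space $E$ of $L^2$ holomorphic $p$-forms on $X_H$ is non-zero. Let $r$ be the minimum over $x\in X_H$ of the dimension of
\[
\cA_x:=\{\theta\in T_x^*X_H\mid \theta\wedge\alpha(x)=0\text{ for all }\alpha\in E\}.
\]
Choose $\alpha_1,\ldots,\alpha_N\in E$ that cut out $\cA_x$ at a point where the minimum is attained. Let $\cA\subset\Omega^1_{X_H}$ be the kernel of $\theta\mapsto(\theta\wedge\alpha_j)_j$. It is a saturated subsheaf of rank $r$, whose fiber at a general point $x$ is $\cA_x$. By linear algebra $r\leq p$. If $r=p$, then at a general point every element of $E$ lies in the line $\bigwedge^p\cA_x$.

\begin{lem}\label{lem:maximal}
If $r=p$, then $\gd(X,H)\leq p$.
\end{lem}
\begin{proof}
The elements of $E$ are decomposable, and they generate a coherent $\Gamma$-invariant subsheaf of rank one of $\Omega^p_{X_H}$. This sheaf descends to $X$, where it is the product of a line bundle and an ideal. Let $\widehat X\to X$ be a principalization of this ideal, and let $\widehat X_H$ be the induced covering. After division by the fixed part, each $\alpha\in E$ defines a section $s_\alpha$ on $\widehat X_H$ of a hermitian line bundle $\cL$ pulled back from $\widehat X$. These sections have no common zero.

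By the maximum principle and cocompactness, $|s_\alpha(y)|$ is bounded by a uniform multiple of the $L^2$-norm of $\alpha$ on the unit ball around the image of $y$. Thus each $s_\alpha$ tends to zero at infinity, and evaluation at $y$ is a bounded functional on $E$. Its norm $k(y)$ is positive, lower semicontinuous and $\Gamma$-invariant. Hence $k\geq c$ for some $c>0$.

Let $x\in X_H$ be general, and view it as a point of $\widehat X_H$. Let $E_x\subset E$ be the hyperplane of forms vanishing at $x$, and let $\alpha_0$ be a unit vector orthogonal to it. On the analytic set
\[Z_x:=\{y\in\widehat X_H\mid s_\alpha(y)=0\text{ for all }\alpha\in E_x\}\]
we have $|s_{\alpha_0}|=k\geq c$. So $Z_x$ is compact.

Near $x$, the form $\alpha_0$ is closed, decomposable and nowhere zero, so it defines a foliation of codimension $p$. Write $\alpha\in E_x$ as $h\alpha_0$ near $x$. Then $h(x)=0$ and $dh\wedge\alpha_0=d\alpha=0$, so $h$ vanishes on the leaf through $x$. Therefore $\dim_xZ_x\geq n-p$, and we conclude by \S\ref{sec:notation}\ref{conv:gd}.
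\end{proof}

\begin{lem}\label{lem:leaves}
Assume that $r=1$. Let $u,u'$ be psh functions on $X_H$ with $du,du'\in L^2$, such that $\partial u$ and $\partial u'$ take values in $\cA$ almost everywhere. If $du\wedge du'\neq0$ on a set of positive measure, then $\gd(X,H)\leq1$.
\end{lem}
\begin{proof}
The sheaf $\cA$ is a line subbundle outside an analytic set $Z$ of codimension at least two. Let $\theta$ be a local generator and write $\partial u=f\theta$. Wedging the identity $\partial(f\theta)=0$ with $\theta$ gives $f\,\theta\wedge d\theta=0$. Since $\partial u\neq0$ on a set of positive measure, $\theta\wedge d\theta$ vanishes identically. So $\cA$ defines a holomorphic foliation of codimension one on $X_H\setminus Z$, and $\Phi:=(u,u')$ is constant on its leaves.

Cover $X_H\setminus Z$ by countably many relatively compact foliated charts $U_i$. Choose a Borel partition of $X_H\setminus Z$ into sets $A_i\subset U_i$. In $U_i$, the map $\Phi$ is a $W^{1,2}$-map $\Phi_i$ of the transversal coordinate $z$. Denote by $P_{i,z}$ the plaque over $z$. The area formula holds for $\Phi_i$ after removing a null set $N_i$ from its domain \cite{Haj93}. For $y\in\bR^2$, set
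\[
V(y):=\sum_i\ \sum_{z\in\Phi_i^{-1}(y)\setminus N_i}\vol_{2n-2}(A_i\cap P_{i,z}).
\]
The area formula and Fubini's theorem give
\[
\int_{\bR^2}V(y)\,dy\leq C\int|du\wedge du'|\leq C\|du\|_{L^2}\|du'\|_{L^2}<\infty .
\]
So $\{V=\infty\}$ is a null set. By the area formula again, $du\wedge du'=0$ almost everywhere on its preimage under $\Phi$. The leaves that contain a plaque $P_{i,z}$ with $z\in N_i$ also form a null set, since the holonomy pseudogroup is generated by countably many local biholomorphisms. Any other leaf on which $\Phi=y$ has volume at most $V(y)$. Hence the leaves of finite volume cover a set of positive measure.

A leaf of finite volume contains only finitely many plaques of each chart, so it is a closed hypersurface of $X_H\setminus Z$. By the Remmert--Stein theorem, its closure is an irreducible hypersurface of $X_H$. By Lelong's inequality, the volume of this hypersurface in a unit ball centered at any of its points is bounded below by a positive constant. It is therefore compact.
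\end{proof}

\subsection{$L^2$ holomorphic forms of degree at most two}
\begin{proposition}\label{prop:forms}
Let $p\in\{1,2\}$. If $X_H$ carries a non-zero $L^2$ holomorphic $p$-form, then $\gd(X,H)\leq p$.
\end{proposition}
\begin{proof}
We may assume that $n>p$.

\medskip
\noindent{\sc Case 1:} $\Gamma$ is not virtually $\bZ$ or $\bZ^2$. If $r=p$, we apply Lemma \ref{lem:maximal}. Assume that $r<p$. Then $r\leq1$, and Proposition \ref{prop:MA} gives a negative psh function $u\in\sD$. It is non-constant by \ref{D2}. By Lemma \ref{lem:basic}, the forms $\partial u_\gamma$ take values in $\cA$ for all $\gamma\in\Gamma$. This forces $r=1$ and $p=2$. In particular, the proposition holds for $p=1$.

If $du\wedge du_\gamma\not\equiv0$ for some $\gamma$, then $\gd(X,H)\leq1$ by Lemma \ref{lem:leaves}. Otherwise, Proposition \ref{prop:dependent} and the case $p=1$ give the same conclusion.

\medskip
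\noindent{\sc Case 2:} $\Gamma$ is virtually $\bZ$ or $\bZ^2$. After a finite \'etale cover, $\Gamma$ is free abelian. The torus $\widehat\Gamma$ of unitary characters maps to ${\rm Pic}^0(X)$ by $\tau\mapsto L_\tau$. Take the Fourier transform over $\Gamma$ of the given form. It shows that $H^0(X,\Omega_X^p\otimes L_\tau^{-1})\neq0$ for $\tau$ in a set of positive measure. By Hodge symmetry, $H^p(X,L_\tau)\neq0$ for these $\tau$. By real analyticity, one irreducible component $W$ of $\{L\in{\rm Pic}^0(X)\mid H^p(X,L)\neq0\}$ contains $L_\tau$ for every $\tau\in\widehat\Gamma$.

By \cite[Theorem 0.1]{GL91}, there is a fibration $f:X\to Y$ onto a normal variety of dimension at most $p$ such that $W$ lies in a translate of $f^*{\rm Pic}^0(Y)$. Since $W$ contains the origin, every $L_\tau$ is holomorphically trivial on a general fiber $F$. So every $\tau$ is trivial on $\pi_1(F)$, and $\pi_1(F)$ has trivial image in $\Gamma$.
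\end{proof}

\subsection{A cohomological criterion}
\begin{thm}\label{thm:criterion}
Assume that $n\geq2$. Let $a$ be a closed real $L^2$ $2$-form on $X_H$ whose class in $L^2$-cohomology is non-zero. If
\[\int_{X_H}a\wedge a\wedge\omega^{n-2}\geq0,\]
then $\gd(X,H)\leq2$.
\end{thm}
\begin{proof}
The integral depends only on the class of $a$, so we may assume that $a$ is harmonic. The function $\Lambda_\omega a$ is harmonic and $L^2$. It is therefore constant, and it vanishes since $X_H$ has infinite volume. Thus $a$ is primitive. If $a$ were of type $(1,1)$, then $a\wedge a\wedge\omega^{n-2}$ would be a negative multiple of $|a|^2\omega^n$, contrary to the assumption. Hence $a^{2,0}$ is a non-zero $L^2$ holomorphic form, and Proposition \ref{prop:forms} applies.
\end{proof}

\section{Maps to four-manifolds}
\subsection{Pulling back the intersection form}
For a complete oriented Riemannian four-manifold $\Sigma$, we denote by $\sH^+(\Sigma)$ and $\sH^-(\Sigma)$ the spaces of real self-dual and anti-self-dual $L^2$ harmonic $2$-forms.

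\begin{proposition}\label{prop:four}
Let $(X,\omega)$ be a compact K\"ahler manifold, with $\Gamma=\pi_1(X)/H$ infinite. Let $\Gamma$ act properly and cocompactly, by orientation preserving isometries, on a Riemannian four-manifold $\Sigma$ with volume form $\nu$. Assume that $\sH^+(\Sigma)$ and $\sH^-(\Sigma)$ are both non-zero. Let $g:X_H\to\Sigma$ be a smooth equivariant map such that either
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{four:i} the class of $g^*\nu$ in $H^4(X,\bR)$ is non-zero, or
\item\label{four:ii} $g^*$ is injective on $L^2$-cohomology in degree two.
\end{enumerate}
Then $\gd(X,H)\leq2$.
\end{proposition}
\begin{proof}
We may assume that $n\geq3$. Let $a$ be a non-zero element of $\sH^+(\Sigma)$ or $\sH^-(\Sigma)$. By elliptic estimates, the $C^k$-norms of $a$ on the translates of a compact set are square summable, for every $k$. So $g^*a$ is a closed $L^2$-form on $X_H$, and $\sum_\gamma\gamma^*(a\wedge a)$ is a smooth invariant $4$-form on $\Sigma$. The top de Rham cohomology of the closed oriented orbifold $\Sigma/\Gamma$ has dimension one. Hence
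\[\sum_{\gamma\in\Gamma}\gamma^*(a\wedge a)=t_a\,\nu+d\beta,\]
where $\beta$ is invariant and $t_a$ is a positive multiple of $\int_\Sigma a\wedge a$. For every closed $(2n-4)$-form $\xi$ on $X$, it follows that
\begin{equation}\label{eq:pullback}
\int_{X_H}g^*a\wedge g^*a\wedge\xi=t_a\int_Xg^*\nu\wedge\xi .
\end{equation}

We have $t_a>0$ for $a\in\sH^+(\Sigma)$ and $t_a<0$ for $a\in\sH^-(\Sigma)$. So we can choose $a$ such that \eqref{eq:pullback} is non-negative for $\xi=\omega^{n-2}$. The $L^2$-cohomology class of $g^*a$ is non-zero. This is clear in case \ref{four:ii}. In case \ref{four:i}, it holds because \eqref{eq:pullback} is non-zero for some $\xi$, by Poincar\'e duality on $X$. We conclude by Theorem \ref{thm:criterion}.
\end{proof}

\subsection{Proof of Theorems \ref{mainA} and \ref{mainB}}
Let $M$ be a closed oriented Riemannian four-manifold with infinite fundamental group $\Gamma$. Atiyah's $L^2$-index theorem \cite{Ati76} gives
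\begin{equation}\label{eq:atiyah}
\dim_\Gamma\sH^\pm(\widetilde M)=\frac{e(M)\pm\sigma(M)}2+b_1^{(2)}(\widetilde M).
\end{equation}
If $e(M)>|\sigma(M)|$, then both spaces are non-zero.

\begin{proof}[Proof of Theorem \ref{mainA}]
We may assume that $g$ is smooth. It lifts to the covering of $M$ associated with $g_*\pi_1(X)$. This covering has non-zero $H^4$, so it is finite. Since $e$ and $\sigma$ are multiplicative in finite coverings, we may assume that $g_*$ is surjective. If $\pi_1(M)$ is finite, then $\gd(X,\ker g_*)=0$. Otherwise, we apply \eqref{eq:atiyah} and Proposition \ref{prop:four}\ref{four:i} with $H=\ker g_*$ and $\Sigma=\widetilde M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainB}]
Since $M$ is aspherical, the given isomorphism is induced by a smooth map $g:X\to M$. Its inverse is induced by a map $s:M^{(2)}\to X$ from the $2$-skeleton of a triangulation of $M$, and $g\circ s$ is homotopic to the inclusion. Restriction from $\widetilde M$ to its $2$-skeleton is injective on $\ell^2$-cohomology in degree two, since the two complexes have the same coboundaries in that degree. By the de Rham isomorphism \cite{Dod77}, the lift $\widetilde X\to\widetilde M$ satisfies condition \ref{four:ii} of Proposition \ref{prop:four}. Hence $\gd(X)\leq2$.

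If $\gd(X)\leq1$, then $\pi_1(X)$ is finite, or has a finite normal subgroup whose quotient is the orbifold fundamental group of a compact curve (see \eqref{eq:orbifold} below). Neither is possible for a group of cohomological dimension four.
\end{proof}

\section{Invariance of the $\Gamma$-dimension}
In this section we prove Theorem \ref{mainC}. Recall that a fibration $X\dashrightarrow C$ onto a curve gives, after resolving its indeterminacy, an exact sequence
\begin{equation}\label{eq:orbifold}
\pi_1(F)\to\pi_1(X)\to\pi_1^{\rm orb}(C)\to1 .
\end{equation}
Here $F$ is a general fiber, and the orbifold structure on $C$ records the multiple fibers (see \cite{Cat03}).

\subsection{Two elementary classes of groups}
\begin{lem}\label{lem:abelian}
Homotopy equivalent compact K\"ahler manifolds with virtually abelian fundamental group have the same $\Gamma$-dimension.
\end{lem}
\begin{proof}
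After passing to corresponding finite covers, the fundamental group is free abelian. The $\Gamma$-dimension is then the dimension of the Albanese image. This is the largest $k$ such that the cup product $\bigwedge^{2k}H^1\to H^{2k}$ is non-zero \cite{Cat91}.
\end{proof}

\begin{dfn}[Group of type $k$]
Let $k\in\{0,1,2\}$. A group is \emph{of type $k$} if it has a normal subgroup that is virtually $\bZ^k$ and whose quotient is an infinite orbifold fundamental group of a compact curve.
\end{dfn}

\begin{lem}\label{lem:type}
If $X$ is a compact K\"ahler manifold and $\pi_1(X)$ is of type $k$, then $\gd(X)\leq1+k/2$.
\end{lem}
\begin{proof}
An extension of an infinite surface group by a finite group splits over a subgroup of finite index. After a finite \'etale cover, we may thus assume that there is an exact sequence
\[1\to N\to\pi_1(X)\to\Pi\to1,\]
where $N\simeq\bZ^k$ and $\Pi$ is the fundamental group of a closed oriented surface of positive genus.

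If the genus is at least two, the projection to $\Pi$ is induced by a holomorphic fibration $f:X\to C$ without multiple fibers, since its kernel is finitely generated \cite{Cat03}. If the genus is one, then $\pi_1(X)$ is torsion-free polycyclic of Hirsch length $k+2$, and $b_1(X)\in\{2,4\}$. When $b_1(X)=4$, we have $k=2$ and $\pi_1(X)\simeq\bZ^4$, so the Albanese map shows that $\gd(X)\leq2$. When $b_1(X)=2$, we let $f$ be the Albanese fibration. It has no multiple fibers by \eqref{eq:orbifold}, since $\pi_1(X)$ is solvable. We are thus reduced to the case of a fibration $f:X\to C$ with $\pi_1(C)=\Pi$, such that $\pi_1(F)$ surjects onto $N$ for a smooth fiber $F$.

Let $V:=H^1(N,\bQ)\subset H^1(F,\bQ)$. Let $C^\circ\subset C$ be the set of regular values of $f$, and let $\widetilde C^\circ$ be its preimage in the universal cover $\widetilde C$. The manifold $X\times_C\widetilde C$ has fundamental group $N$. By the Leray spectral sequence over $\widetilde C$ and the local invariant cycle theorem \cite{Cle77}, $V$ is the space of invariants of the normal subgroup $\pi_1(\widetilde C^\circ)$ of $\pi_1(C^\circ)$. By \cite[Proposition 1.13]{Del87}, the monodromy representation on $H^1(F,\bC)$ is semisimple, and its isotypic components are compatible with the Hodge decomposition. Since $V_\bC$ is a sum of such components, $V$ is a Hodge substructure.

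There is therefore a holomorphic map from $F$ to a complex torus $A$ of dimension $k/2$ with $H^1(A,\bQ)=V$. The classes in $V$ vanish on the components of its general fibers. As $N$ is free abelian, the fundamental groups of these components have trivial image in $N$. These components have codimension at most $1+k/2$ in $X$, which proves the lemma.
\end{proof}

\subsection{The base of the $\Gamma$-reduction}
The next statement follows from the classification of surfaces.

\begin{proposition}\label{prop:base}
Let $X$ be a compact K\"ahler manifold with $\gd(X)=2$. Assume that $\Gamma:=\pi_1(X)$ is neither virtually abelian nor of type $k$ for any $k\leq2$. Then there exist a smooth K\"ahler surface $\Sigma$, on which $\Gamma$ acts properly and cocompactly by holomorphic isometries, and an equivariant meromorphic map $\phi:\widetilde X\dashrightarrow\Sigma$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
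\item\label{base:i} $\phi$ restricts to a proper submersion between the complements of proper analytic subsets;
\item\label{base:ii} $\Sigma$ carries a non-zero $L^2$ holomorphic $2$-form, and $\sH^-(\Sigma)\neq0$;
\item\label{base:iii} $\phi$ is holomorphic if $X$ satisfies condition \ref{hyp:b} of Theorem \ref{mainC}.
\end{enumerate}
\end{proposition}
\begin{proof}
The $\Gamma$-reduction restricts to a proper submersion $X^\circ\to Y^\circ$ with connected fibers, where $X^\circ\subset X$ is Zariski open. We may assume that $Y^\circ$ is the complement of a simple normal crossing divisor in a compact K\"ahler surface $Y$. The image $N_0\subset\Gamma$ of the fundamental group of a fiber is finite and normal, and $G:=\Gamma/N_0$ is a quotient of $\pi_1(Y^\circ)$. By our assumption and \eqref{eq:orbifold}, neither of the following can occur:
\begin{enumerate}[label=(\arabic*)]
\item\label{ex:1} $G$ is virtually abelian;
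\item\label{ex:2} $Y$ has a fibration $Y\dashrightarrow C$ onto a curve such that, for a general fiber $Y_c$, the image of $\pi_1(Y_c\cap Y^\circ)$ in $G$ is virtually $\bZ^k$ with $k\leq2$.
\end{enumerate}

\medskip
\noindent{\sc Step 1:} \emph{$Y$ is projective.} If $Y$ has algebraic dimension one, then it has an elliptic fibration whose fibers contain all its curves, and \ref{ex:2} holds. If it has algebraic dimension zero, then contracting all its curves gives a torus or a K3 surface with rational double points. The smooth locus of this surface has virtually abelian fundamental group \cite{Cam04}, and \ref{ex:1} holds.

\medskip
\noindent{\sc Step 2:} \emph{Construction of a first surface $\Sigma$.} Choose a smooth model $\widehat X$ of $X$, isomorphic to it over $X^\circ$, that maps holomorphically to $Y$. Every component of $Y\setminus Y^\circ$ is dominated by a divisor of $\widehat X$. Hence a power of its meridian lifts to a loop that is trivial in $\pi_1(\widehat X)=\Gamma$. So the meridians have finite order in $G$, and the local fundamental groups of $Y^\circ$ along the boundary have finite image in $G$. By the Grauert--Remmert theorem, the $G$-covering of $Y^\circ$ extends to a normal branched covering of $Y$. Let $\Sigma$ be its minimal resolution. If $X$ satisfies \ref{hyp:b}, we take instead for $\Sigma$ the surface given by that condition.

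In both cases $G$ acts effectively, properly and cocompactly on $\Sigma$, and \ref{base:i} and \ref{base:iii} hold. The quotient $S:=\Sigma/G$ is bimeromorphic to $Y$ and has quotient singularities, so it is projective. Let $q:\Sigma\to S$ be the quotient map. Then $K_\Sigma=q^*(K_S+\Delta)$, where $\Delta$ is the branch divisor with its standard coefficients, and $(S,\Delta)$ is klt.

\medskip
\noindent{\sc Step 3:} \emph{We may assume that $K_S+\Delta$ is nef and big.} We run the minimal model program for $(S,\Delta)$. Suppose that a step contracts a curve $D$ to a point. This point is klt, so its local orbifold fundamental group is finite. Hence the connected components of $q^{-1}(D)$ are compact and negative definite. Their irreducible components are $K_\Sigma$-negative, so they are pairwise disjoint $(-1)$-curves. We replace $\Sigma$ by the smooth surface obtained by contracting them. This preserves \ref{base:i} and \ref{base:iii}.

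At the end of the program, $\Sigma$ has an invariant K\"ahler metric, since an orbifold with projective coarse space is K\"ahler. By log abundance for surfaces \cite[Chapter 11]{Kol92}, there are three possibilities.
\begin{itemize}
\item The divisor $-(K_S+\Delta)$ is ample or numerically trivial. By the orbifold Calabi--Yau theorem (see \cite{Cam04}), $\Sigma$ has an invariant metric of non-negative Ricci curvature. By the Cheeger--Gromoll theorem \cite{CG71}, \ref{ex:1} holds.
\item There is a fibration $S\to C$ onto a curve such that $K_S+\Delta$ has non-positive degree on a general fiber. The orbifold fundamental group of this fiber is finite or virtually $\bZ^2$, and \ref{ex:2} holds.
\item The divisor $K_S+\Delta$ is nef and big.
\end{itemize}
Only the last one can occur.

\medskip
\noindent{\sc Step 4:} \emph{Proof of \ref{base:ii}.} Let $c_1^2=(K_S+\Delta)^2$ and $c_2$ be the orbifold Chern numbers of $\Sigma/G$. By the orbifold Bogomolov--Miyaoka--Yau inequality \cite{KNS89}, we have $0<c_1^2\leq3c_2$. Denote by $\sH^{p,0}(\Sigma)$ the space of $L^2$ holomorphic $p$-forms. Since $G$ is infinite, the $L^2$-index theorem for proper cocompact actions \cite{Wan14} gives
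\begin{align*}
\dim_G\sH^{2,0}(\Sigma)&=\frac{c_1^2+c_2}{12}+\dim_G\sH^{1,0}(\Sigma)>0,\\
\dim_G\sH^-(\Sigma)&=\frac{5c_2-c_1^2}{6}+2\dim_G\sH^{1,0}(\Sigma)>0.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem \ref{mainC} and Corollary \ref{mainD}}
\begin{proof}[Proof of Theorem \ref{mainC}]
We identify both fundamental groups with $\Gamma$. A compact K\"ahler manifold has $\gd=0$ if and only if its fundamental group is finite. By \eqref{eq:orbifold} and Lemma \ref{lem:type}, it has $\gd=1$ if and only if its fundamental group is of type $0$. We may therefore assume that $\gd(X)=2$, and it suffices to prove that $\gd(X')\leq2$. By Lemmas \ref{lem:abelian} and \ref{lem:type}, we may also assume that Proposition \ref{prop:base} applies to $X$. Let $\phi:\widetilde X\dashrightarrow\Sigma$ be the map it provides. We take $g$ to be smooth, and let $\tilde g:\widetilde{X'}\to\widetilde X$ be its lift.

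\medskip
\noindent{\sc Case \ref{hyp:a}.} Let $\omega$ and $\omega'$ be K\"ahler forms with $g^*\{\omega\}=\{\omega'\}$. Comparing their volumes, we see that $g$ has degree $+1$.

Let $\eta$ be a non-zero $L^2$ holomorphic $2$-form on $\Sigma$. Over the open set where $\phi$ is a proper submersion, its fibers $F$ all have the same volume. Hence
\[
\int\phi^*\eta\wedge\overline{\phi^*\eta}\wedge\omega^{n-2}=\int_F\omega^{n-2}\cdot\int_\Sigma\eta\wedge\bar\eta<\infty .
\]
So $\phi^*\eta$ extends to a non-zero $L^2$ holomorphic form $\alpha$ on $\widetilde X$, and $\alpha\wedge\alpha=0$. Set $a:=\alpha+\bar\alpha$. As in the proof of Proposition \ref{prop:four}, $\tilde g^*a$ is a closed $L^2$-form, and
\[\Xi:=\sum_{\gamma\in\Gamma}\gamma^*(a\wedge a)=2\sum_{\gamma\in\Gamma}\gamma^*(\alpha\wedge\bar\alpha)\]
is a smooth closed form on $X$. We obtain
\[
\int_{\widetilde{X'}}\tilde g^*a\wedge\tilde g^*a\wedge(\omega')^{n-2}=\int_{X'}g^*\Xi\wedge(\omega')^{n-2}=\int_X\Xi\wedge\omega^{n-2}>0 .
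\]
In particular, the $L^2$-cohomology class of $\tilde g^*a$ is non-zero. Theorem \ref{thm:criterion} gives $\gd(X')\leq2$.

\medskip
\noindent{\sc Case \ref{hyp:b}.} Now $\phi$ is holomorphic. The real part of a holomorphic $2$-form on $\Sigma$ is self-dual, so $\sH^+(\Sigma)$ and $\sH^-(\Sigma)$ are both non-zero. The volume form $\nu$ of $\Sigma$ satisfies $\int_X\phi^*\nu\wedge\omega^{n-2}>0$. Since $g$ is a homotopy equivalence, the class of $(\phi\circ\tilde g)^*\nu$ in $H^4(X',\bR)$ is non-zero. Proposition \ref{prop:four}\ref{four:i}, applied to $\phi\circ\tilde g$, gives $\gd(X')\leq2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{mainD}]
Let $X$ and $X'$ be compact K\"ahler threefolds related by a homotopy equivalence as in \ref{hyp:a}. If one of them has $\Gamma$-dimension at most two, we apply Theorem \ref{mainC} to this equivalence or to its homotopy inverse. Otherwise both have $\Gamma$-dimension three.
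\end{proof}

\end{document}
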